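\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\gon}{\mathrm{gon}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Pic}{\mathrm{Pic}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}

\newcommand{\tA}{\widetilde{A}}
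\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title[Gonality of abelian covers]{On the gonality of tame abelian covers of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\to C$ be a tame abelian cover of degree $N$ of a curve of genus $g$, with $s$ branch points, over an algebraically closed field. It is the pull-back of an isogeny $A\to J_S$ onto a generalized Jacobian. We prove that every rational function of degree at most $N/(4g+2s)$ on $X$ is the restriction of a function of comparable degree on $A$. If $\mu(A)$ is the least degree of a nonconstant function on $A$, it follows that $N/\gon(X)$ and $N/\mu(A)$ differ by less than $4g+2s$.

For \'etale covers of a curve with simple Jacobian, this replaces the known lower bound of order $N^{1/2}$ by the optimal one, of order $N^{1-1/g}$. If the Jacobian has Picard number one, the gonality of cyclic \'etale covers grows linearly with $N$, although these covers do not form an expander family. For covers of the line, the gonality is governed by the shortest vector of an explicit lattice.
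\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $C$ be a smooth projective curve over an algebraically closed field $k$, and let $X\to C$ run through a family of connected Galois covers with a fixed branch locus and growing degree $N$. The gonality $\gon(X)$ is the least degree of a nonconstant rational function on $X$. It is at most $N\gon(C)$, and a basic problem is to find its true order of growth. Much of the interest comes from arithmetic: by Frey's consequence \cite{Fre94} of Faltings' theorem, a model of $X$ over a number field has only finitely many points of degree less than $\gon(X)/2$.

Two general methods give lower bounds. Over $\CC$, the inequality of Li--Yau \cite{LY82} bounds $\gon(X)/N$ from below in terms of the first eigenvalue of the Laplacian. Abramovich \cite{Abr96} applied it to modular curves, and Ellenberg--Hall--Kowalski \cite{EHK12} to families of covers with good expansion. In arbitrary characteristic, one can use the Castelnuovo--Severi inequality. It yields a bound of order $N^{1/2}$, unless the cover is accounted for by a curve of genus at most one; see Tamagawa \cite[\S 2]{Tam04}, and also \cite{Poo07, CT13}.

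Neither method determines the growth for abelian covers. For example, the cyclic \'etale covers defined by a surjection $\pi_1(C)\to\ZZ$ have first eigenvalue $O(N^{-2})$, so the Li--Yau bound is empty, and the whole range between $N^{1/2}$ and $N$ remains. More is known in special situations. Schwarz \cite{Sch17} showed by degeneration that the cyclic \'etale covers of a \emph{general} curve have nearly maximal gonality. This does not apply to a given curve, for instance to one over a number field. Abelian covers of $\PP^1$ with three branch points lie on toric surfaces, where the results of Kawaguchi \cite{Kaw16} and Castryck--Cools \cite{CC17} are available. Generalized Fermat curves are complete intersections, whose gonality is studied in \cite{Laz97, HLU20}.

In this paper we determine the order of growth for all tame abelian covers of an arbitrary curve. Let $C$ have genus $g$, and let $S\subset C$ be a set of $s$ points with $2g-2+s>0$. A connected tame abelian cover $X\to C$ of degree $N$, unramified outside $S$, is the pull-back of a separable isogeny $A\to J_S$ onto the generalized Jacobian. Thus an open subset of $X$ maps to the semiabelian variety $A$. We define the \emph{degree} of a rational function on $A$ to be the degree of its restriction to a general translate of $X$.

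\begin{thm}[{= Theorem~\ref{thm: ext}}]\label{thm: ext intro}
Let $f$ be a nonconstant rational function on $X$ with $\deg f\leq N/(4g+2s)$. Then $f$ is the restriction of a unique rational function $F$ on $A$ with $\deg F<N/3$, and
\[
0\leq \frac{N}{\deg f}-\frac{N}{\deg F}<3g+\frac{3s}{2}.
\]
\end{thm}

Let $\mu(A)$ be the least degree of a nonconstant rational function on $A$.

\begin{thm}[{= Corollary~\ref{cor: gon}}]\label{thm: gon intro}
For every cover as above, we have
\[
0\leq \frac{N}{\gon(X)}-\frac{N}{\mu(A)}<4g+2s.
\]
\end{thm}

So $\gon(X)$ equals $\min\{\mu(A),N\}$ up to a factor bounded in terms of $g$ and $s$. For fixed $g$ and $s$, it is asymptotic to $\mu(A)$ whenever $\gon(X)/N\to 0$.

The number $\mu(A)$ is easy to study. For \'etale covers, $A$ is an abelian variety and $\mu(A)$ can be read off from its N\'eron--Severi group. We obtain the following, where $J$ is the Jacobian of $C$.

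\begin{thm}[{= Corollary~\ref{cor: exponent}}]\label{thm: exponent intro}
Suppose that $g\geq 2$, and let $a$ be the least dimension of a nonzero abelian subvariety of $J$. Every abelian \'etale cover $X\to C$ of degree $N\geq2$ satisfies
\[
\gon(X)>\frac{N}{4g+\frac1a\,(N/2)^{1/a}}.
\]
The exponent $1-1/a$ is optimal for every curve $C$.
\end{thm}

For a simple Jacobian the optimal exponent is therefore $1-1/g$. Groups with few generators behave better still.

\begin{thm}[{= Theorem~\ref{thm: linear}}]\label{thm: linear intro}
Suppose that $g\geq2$ and that $J$ has Picard number one. Let $X\to C$ be an abelian \'etale cover of degree $N$ whose group can be generated by fewer than $g$ elements, for example a cyclic cover. Then $\gon(X)>N/(4g)$. In characteristic zero, we also have $\gon(X)\geq 3N/16$.
\end{thm}

This gives, over explicit curves of every genus $g\geq 2$, towers whose gonality grows linearly while their first eigenvalue tends to zero (Example~\ref{ex: tower}). In Section~\ref{sec: line} we compute $\mu(A)$ for abelian covers of $\PP^1$.

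We now describe the proof. The use of Bogomolov's inequality to extend a pencil of low degree from a divisor is a known technique. It goes back to Reider \cite{Rei91}, following Serrano \cite{Ser87}, and was developed in higher dimension by Paoletti \cite{Pao95}; see also \cite{Laz97}. Lemma~\ref{lem: one step} is a version of it. The difficulty is that $X$ has large codimension in $A$, so the technique does not apply there. As in geometric class field theory, we extend the cover to the symmetric powers of $C$ instead. Each term of the flag
\[
C\subset C^{(2)}\subset C^{(3)}\subset\cdots
\]
is an ample divisor in the next one, with top self-intersection $1$. On the covers this number becomes $N$, and a function of small degree can be extended step by step. Each step lowers $N/\deg f$ by less than $3/2$. After $2g+s-1$ steps we reach a variety that is birationally fibred in linear spaces over $A$, and the Hodge index theorem forces the extended function to be constant on the fibres. Ramification can make the covers of the symmetric powers singular. We avoid this by passing to a larger cover, and then descend by uniqueness.

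The method needs the group to be abelian and the ramification to be tame, and we make no claim about other covers. \'Etale covers of degree divisible by the characteristic are included.

\medskip

\noindent{\bf Notation and Conventions.}
We work over an algebraically closed field $k$ of characteristic $p\geq0$. If $p=0$, every nonzero integer counts as prime to $p$.
\begin{itemize}
\item Curves are smooth, projective and connected unless otherwise stated. An \emph{abelian cover} is a finite Galois morphism of curves with abelian group.
\item For a rational function $F$ on a smooth variety, $(F)_\infty$ denotes its polar divisor. Numerical equivalence is denoted by $\equiv$.
\item The \emph{Hodge index theorem} refers to the inequality $(D^2H^{n-2})(H^n)\leq(DH^{n-1})^2$, for a divisor $D$ and an ample divisor $H$ on a smooth projective variety of dimension $n\geq2$.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

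\subsection{Symmetric powers}\label{sec: sym}
Let $C$ be a curve of genus $g$ with Jacobian $(J,\theta)$, and fix $o\in C$. We recall some standard facts about the symmetric powers $C^{(j)}$; see \cite[Chapter VII]{ACGH85} and \cite{Mil86}.

For $t\in C$, let $Z_t=t+C^{(j-1)}\subset C^{(j)}$. These divisors are smooth and ample. They all have the same numerical class $x$, and $x^j=1$. Any finite union of them has simple normal crossings. We identify $C^{(j-1)}$ with $Z_o$; the class $x$ restricts to $x$. For $E\in C^{(j-1)}$, the curve $E+C$ has class $x^{j-1}$.

For $n\geq 2g$ and $n\geq1$, the Abel--Jacobi map $u\colon C^{(n)}\to J$ is a projective bundle of positive relative dimension, and $x$ has degree one on a line in a fibre.

\begin{lem}\label{lem: hodge}
Let $n\geq\max\{2g,2\}$, and let $\ell$ be a line in a fibre of $C^{(n)}\to J$. If $D$ is an effective divisor on $C^{(n)}$ with $D^2x^{n-2}\geq0$, then
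\[
D\cdot\ell\leq(1+\sqrt g)\,D\,x^{n-1}.
\]
\end{lem}

\begin{proof}
If $g=0$, then $C^{(n)}=\PP^n$ and the assertion is clear. Suppose that $g\geq1$. Write $D\equiv u^*H+mx$, where $H$ is a divisor on $J$ and $m=D\cdot\ell$. Put $c=H\cdot C$ and $e=Dx^{n-1}=c+m\geq0$. We claim that
\begin{equation}\label{eq: H2}
(u^*H)^2x^{n-2}\leq\frac{g-1}{g}\,c^2.
\end{equation}
Both sides vanish if $g=1$. If $g\geq2$, then by Poincar\'e's formula the left-hand side is $H^2\theta^{g-2}/(g-2)!$, while $c=H\theta^{g-1}/(g-1)!$ and $\theta^g=g!$. So \eqref{eq: H2} is the Hodge index theorem on $J$. It follows that
\[
0\leq D^2x^{n-2}\leq \frac{g-1}{g}c^2+2mc+m^2=e^2-\frac{c^2}{g}.
\]
Hence $|c|\leq\sqrt g\,e$, and $m=e-c\leq(1+\sqrt g)e$.
\end{proof}

\subsection{Generalized Jacobians and abelian covers}\label{sec: cft}
Let $S\subset C\setminus\{o\}$ be a set of $s$ points, and put $U=C\setminus S$. Let $J_S$ be the generalized Jacobian with reduced modulus $S$. It is a semiabelian variety, which parametrizes line bundles of degree zero with a trivialization along $S$. There are morphisms
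\[
u_j\colon U^{(j)}\to J_S,\qquad E\mapsto[E-jo],
\]
compatible with the inclusions $U^{(j-1)}\subset U^{(j)}$.

For $n\geq 2g+s$, the Riemann--Roch theorem shows that $u_n$ is a bundle of projective spaces if $s=0$, and of affine spaces if $s>0$. In the latter case, the fibre over a trivialized line bundle $L$ consists of the divisors of the sections of $L(no)$ which are equal to $1$ along $S$. In both cases, the closure of a fibre is a linear subspace of a fibre of $C^{(n)}\to J$.

By the theorem of Rosenlicht and Lang \cite[Chapter VI]{Ser88}, pull-back by $u_1$ is a bijection between the separable isogenies $\phi\colon A\to J_S$ with $A$ connected and the tame abelian covers $X\to C$ unramified outside $S$. The Galois group is $\ker\phi$, and the bijection is compatible with subcovers and with enlarging $S$. We write
\[
X^\circ=U\times_{J_S}A\subset X,\qquad \iota\colon X^\circ\to A.
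\]

\begin{defn}\label{defn: degree}
For $F\in k(A)$, the \emph{degree} $\deg F$ is the degree of the rational function $P\mapsto F(z+\iota(P))$ on $X$, for general $z\in A$. Constants have degree zero. We set
\[
\mu(A)=\min\{\deg F\mid F\in k(A)\setminus k\}.
\]
\end{defn}

\subsection{Extending a function from an ample divisor}
We use Bogomolov's inequality in the following form. It is \cite[Theorem~7.3.1]{HL10} if $p=0$. If $p>0$, it is the case of rank two and zero Higgs field of Langer's theorem \cite[Theorem~1]{Lan15}.

\begin{thm}\label{thm: Bogomolov}
Let $Y$ be a smooth projective variety of dimension $n\geq2$, and $H$ an ample divisor. If $p>0$, assume that $Y$ lifts to $W_2(k)$. Then every slope $H$-semistable torsion-free sheaf $\sF$ of rank two on $Y$ satisfies
\[
\bigl(4c_2(\sF)-c_1(\sF)^2\bigr)H^{n-2}\geq0.
\]
\end{thm}

For a smooth projective variety $Y$ of dimension $n\geq1$ with a given ample class $H$, we define the \emph{height} of $F\in k(Y)$ by
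\[
h(F)=\frac{(F)_\infty\cdot H^{n-1}}{H^n}.
\]
It is positive for nonconstant $F$, and $h(F_1+F_2)\leq h(F_1)+h(F_2)$.

\begin{lem}[{cf.~\cite{Rei91, Pao95}}]\label{lem: one step}
Let $Y$ be as in Theorem~\ref{thm: Bogomolov}, and let $Z\subset Y$ be a smooth connected ample divisor. Compute heights on $Y$ and on $Z$ with respect to the class of $Z$. Let $f\in k(Z)$ be nonconstant with $h(f)<1/4$. Then $f$ is the restriction of a function $F\in k(Y)$ such that
\[
h(f)\leq h(F)<\frac12\qquad\text{and}\qquad h(F)\bigl(1-h(F)\bigr)\leq h(f).
\]
\end{lem}

\begin{proof}
Put $v=Z^n$. Let $M=\sO_Z((f)_\infty)$, and write $f=w_1/w_0$, where $w_0,w_1\in H^0(Z,M)$ have no common divisor of zeros. Define
\[
\sF=\ker\bigl((w_0,w_1)\colon\sO_Y^{\oplus2}\to M\bigr).
\]
This sheaf is reflexive, because $\sF^{\vee\vee}/\sF$ is a subsheaf of $M$ supported in codimension at least two in $Y$. The cokernel of $(w_0,w_1)$ is supported in codimension at least three in $Y$. Therefore $c_1(\sF)=-Z$, and $c_2(\sF)$ is the class of $(f)_\infty$. Thus
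\[
\bigl(4c_2(\sF)-c_1(\sF)^2\bigr)Z^{n-2}=(4h(f)-1)v<0.
\]
By Theorem~\ref{thm: Bogomolov}, $\sF$ has a saturated destabilizing subsheaf of rank one. This subsheaf is reflexive, hence invertible. We obtain an exact sequence
\[
0\to L^{-1}\to\sF\to\sI_W\otimes L(-Z)\to0,
\]
where $W$ has codimension at least two, and $\epsilon:=LZ^{n-1}/v<1/2$. Computing $c_2(\sF)$ from this sequence and applying the Hodge index theorem, we get
\begin{equation}\label{eq: eps}
h(f)\geq\frac{L(Z-L)Z^{n-2}}{v}\geq\epsilon-\epsilon^2.
\end{equation}

The inclusion $L^{-1}\to\sO_Y^{\oplus2}$ is given by sections $s_0,s_1$ of $L$, not both zero, with $s_0w_0+s_1w_1=0$ on $Z$. Since $\epsilon<1$, no nonzero section of $L$ vanishes on $Z$. Hence both $s_0$ and $s_1$ are nonzero on $Z$, and $F=-s_0/s_1$ restricts to $f$. We have $h(F)\leq\epsilon$. We also have $h(f)\leq h(F)$, because $(f)_\infty\leq(F)_\infty|_Z$. As $t(1-t)$ is increasing on $[0,1/2]$, the last assertion follows from \eqref{eq: eps}.
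\end{proof}

\section{The extension theorem for tame abelian covers}\label{sec: main}

\begin{setup}\label{setup: cover}
The following notation is in force in this section.
\begin{itemize}
\item $C$ is a curve of genus $g$, and $S\subset C$ is a set of $s$ points. We put $n=2g+s$ and assume that $n\geq3$.
\item $X\to C$ is a tame abelian cover of degree $N$, unramified outside $S$.
\item $U$, $o$, $\phi\colon A\to J_S$ and $\iota\colon X^\circ\to A$ are as in Section~\ref{sec: cft}.
\item $V=U^{(n)}\times_{J_S}A$. The projection $V\to A$ is a bundle of projective or affine spaces, so $V$ is smooth and irreducible.
\end{itemize}
\end{setup}

\subsection{A flag of smooth varieties}
We first construct an auxiliary abelian cover $\tX\to C$ which factors through $X$ and is unramified outside a finite set $T\supseteq S$. If $S=\emptyset$, we take $T=\emptyset$ and $\tX=X$.

Otherwise, choose $T\supseteq S$ with $o\notin T$ and $|T|>n$. Let $\nu$ be a positive integer prime to $p$ and divisible by all the ramification indices of $X\to C$. Since $J(k)$ is divisible, for each pair of distinct points $t,t'\in T$ there is a function $\varphi_{t,t'}\in k(C)$ whose divisor is congruent to $t-t'$ modulo $\nu$. Let $k(\tX)$ be obtained from $k(X)$ by adjoining the $\nu$-th roots of these functions.

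In both cases, denote by $\tG$ the Galois group of $\tX\to C$, by $\tN$ its order, and by $\tA\to J_T$ the corresponding isogeny. The inertia group $I_t\subset\tG$ of $t\in T$ is cyclic of order $\nu$. Moreover,
\begin{equation}\label{eq: independent}
I_{t_1}\times\dots\times I_{t_r}\to\tG\ \text{ is injective for distinct $t_1,\dots,t_r\in T$ with $r\leq n$.}
\end{equation}
Indeed, choose a further point $t'\in T$. The Kummer character of $\varphi_{t_i,t'}$ is faithful on $I_{t_i}$ and trivial on $I_{t_j}$ for $j\neq i$.

For $1\leq j\leq n$, let
\[
\pi_j\colon Y_j\to C^{(j)}
\]
be the normalization of $C^{(j)}$ in the \'etale $\tG$-cover $(C\setminus T)^{(j)}\times_{J_T}\tA$. Thus $Y_1=\tX$. Every $Y_j$ is irreducible, because the restriction of this cover to the curve $C\setminus T$ is already connected.

\begin{lem}\label{lem: flag}
The varieties $Y_j$ are smooth and projective, and they lift to $W_2(k)$ if $p>0$. For $j\geq2$, the divisor $\pi_j^*Z_o$ is isomorphic to $Y_{j-1}$. It is ample, with top self-intersection $\tN$.
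\end{lem}

\begin{proof}
The cover $\pi_j$ is tame along the normal crossings divisor $\sum_{t\in T}Z_t$. Indeed, if $p>0$, the $p$-primary part of $\tX\to C$ is unramified. It therefore comes from an isogeny onto $J$, and gives an \'etale cover of $C^{(j)}$.

The curve $(j-1)o+C$ meets $Z_t$ transversally, at a point which lies on no other branch divisor. Hence the inertia group of $\pi_j$ along $Z_t$ is $I_t$. Consider a point of $C^{(j)}$, and let $z_1,\dots,z_r$ be local equations of the divisors $Z_t$, $t\in T$, passing through it. We have $r\leq j\leq n$. By Abhyankar's lemma and \eqref{eq: independent}, $Y_j$ is \'etale locally a disjoint union of copies of the cover
\begin{equation}\label{eq: Kummer}
y_1^\nu=z_1,\quad\dots,\quad y_r^\nu=z_r.
\end{equation}
So $Y_j$ is smooth. Since $Z_o+\sum_{t\in T}Z_t$ has normal crossings, $\pi_j^*Z_o$ is smooth too. It is finite and flat over $C^{(j-1)}$, and agrees with $Y_{j-1}$ over $(C\setminus T)^{(j-1)}$. Hence it is $Y_{j-1}$. The last assertion follows from the ampleness of $x$ and from $x^j=1$.

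Suppose that $p>0$. A lift of $(C,T)$ to $W_2(k)$ gives a lift of $C^{(j)}$, together with a relative normal crossings divisor lifting $\sum_{t\in T}Z_t$. Tame covers extend uniquely over nilpotent thickenings \cite{GM71}. The extension of $Y_j$ is again locally of the form \eqref{eq: Kummer}, so it is smooth over $W_2(k)$.
\end{proof}

We thus have a $\tG$-equivariant flag
\[
\tX=Y_1\subset Y_2\subset\dots\subset Y_n.
\]
Heights on $Y_j$ will be taken with respect to $\pi_j^*x$. They are invariant under $\tG$. A function $f\in k(X)\subset k(Y_1)$ has height $(\deg f)/N$. There are also inclusions
\[
k(A)\subset k(V)\subset k(Y_n),
\]
and $k(V)$ is the fixed field of $\Gal(\tX/X)$ in $k(Y_n)$.

\begin{lem}\label{lem: heights}
The following hold.
\begin{enumerate}[\rm (1)]
\item For $F\in k(A)$, we have $h(F)=(\deg F)/N$.
\item A nonzero function $F\in k(Y_j)$ with $h(F)<1$ is a unit at the generic point of $Y_1$.
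\item A nonzero function $F\in k(A)$ with $\deg F<N$ is a unit at the generic point of $\iota(X^\circ)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E\in C^{(n-1)}$ be general, and let $\Gamma=\pi_n^{-1}(E+C)$. This curve has class $(\pi_n^*x)^{n-1}$. The addition map $C^{(n-1)}\times C\to C^{(n)}$ is finite, so a general curve $E+C$ avoids any given subset of codimension two. Thus $\Gamma$ avoids the indeterminacy locus of $F$, and $\deg(F|_\Gamma)=\tN h(F)$.

Choose a point of $\tA$ above the class of $E-(n-1)o$, and let $z$ be its image in $A$. Translation by this point identifies $\Gamma$ birationally with $\tX$. Under this identification, $F|_\Gamma$ is the pull-back of $P\mapsto F(z+\iota(P))$. Since $n-1\geq\dim J_S$, the map $u_{n-1}$ is dominant and $z$ is general. Hence $\deg(F|_\Gamma)=(\tN/N)\deg F$.

\medskip

(2) Let $L=\sO_{Y_j}((F)_\infty)$. For $2\leq i\leq j$, the line bundle $L|_{Y_i}(-Y_{i-1})$ has degree $\tN(h(F)-1)<0$ with respect to $\pi_i^*x$, so it has no nonzero sections. Hence $H^0(Y_j,L)\to H^0(Y_1,L|_{Y_1})$ is injective. So neither the polar divisor nor the divisor of zeros of $F$ contains $Y_1$.

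\medskip

(3) The rational map $Y_n\dashrightarrow A$ is a smooth morphism near the generic point of $Y_1$, and sends this point to the generic point of $\iota(X^\circ)$. If a component of the divisor of $F$ contained $\iota(X^\circ)$, then a component of the divisor of its pull-back would contain $Y_1$. This contradicts (1) and (2).
\end{proof}

\subsection{Descent to the semiabelian variety}

\begin{prop}\label{prop: descent}
If $F\in k(V)$ satisfies $(1+\sqrt g)\,h(F)<1$, then $F\in k(A)$.
\end{prop}

\begin{proof}
Write $\pi=\pi_n$. Let $P$ be the polar divisor of $F$ on $Y_n$, and set $D=\pi_*P$. Then $Dx^{n-1}=\tN h(F)$. For general $\lambda\in k$, the divisor of zeros $P_\lambda$ of $F-\lambda$ contains none of the finitely many components of $\pi^{-1}(D)$. So $\pi_*P_\lambda$ is linearly equivalent to $D$ and has no component in common with it. Hence $D^2x^{n-2}\geq0$. By Lemma~\ref{lem: hodge}, every line $\ell$ in a fibre of $C^{(n)}\to J$ satisfies
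\begin{equation}\label{eq: upper}
P\cdot\pi^*\ell=D\cdot\ell\leq(1+\sqrt g)\tN h(F)<\tN.
\end{equation}

Suppose that $F\notin k(A)$. Then $F$ is nonconstant on a general fibre of $V\to A$. Let $\Phi$ be a general fibre of $u_n\colon U^{(n)}\to J_S$. Its preimage in $V$ is the disjoint union of $N$ fibres of $V\to A$. Each of them maps isomorphically onto $\Phi$, and $F$ is nonconstant on each of them.

Let $\ell$ be a general line in the closure of $\Phi$. It is not contained in the branch locus of $\pi$, and $F$ restricts to a nonconstant function on each of the $N$ lifts of $\ell\cap\Phi$ to $V$. Every component $\Gamma$ of $\pi^*\ell$ dominates one of these lifts, with degree $\deg(\Gamma/\ell)$. Therefore
\[
P\cdot\Gamma\geq\deg(F|_\Gamma)\geq\deg(\Gamma/\ell).
\]
Summing over the components gives $P\cdot\pi^*\ell\geq\tN$, which contradicts \eqref{eq: upper}.
\end{proof}

\subsection{Functions of low degree and the gonality}
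By Lemma~\ref{lem: heights}(3), a function of degree less than $N$ on $A$ can be restricted to $X$ along $\iota$.

\begin{thm}\label{thm: ext}
In Set-up~\ref{setup: cover}, let $f\in k(X)$ be nonconstant with $\deg f\leq N/(4g+2s)$. Then $f$ is the restriction of a unique $F\in k(A)$ with $\deg F<N/3$. Moreover,
\begin{equation}\label{eq: ext}
0\leq\frac{N}{\deg f}-\frac{N}{\deg F}<3g+\frac{3s}2.
\end{equation}
\end{thm}

\begin{proof}
Let $F_1$ be the pull-back of $f$ to $Y_1$. We construct successive extensions $F_j\in k(Y_j)$, and write $h_j=h(F_j)$. By assumption, $1/h_1\geq2n\geq 6$.

Suppose that $j<n$ and that $F_j$ has been constructed with $h_j<2/9$. By Lemmas~\ref{lem: one step} and \ref{lem: flag}, it has an extension $F_{j+1}$ with
\[
h_j\leq h_{j+1}<\frac12,\qquad h_{j+1}(1-h_{j+1})\leq h_j<\frac29.
\]
This forces $h_{j+1}<1/3$. Hence
\[
\frac1{h_j}\leq\frac1{h_{j+1}}+\frac1{1-h_{j+1}}<\frac1{h_{j+1}}+\frac32.
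\]
By induction, $1/h_{j+1}>1/h_1-3j/2$. If $j+1<n$, the right-hand side is at least $n/2+3\geq9/2$, so the construction can be continued. We end with a function $F=F_n$ such that
\begin{equation}\label{eq: total loss}
0\leq\frac1{h_1}-\frac1{h(F)}<\frac32(n-1).
\end{equation}
In particular,
\begin{equation}\label{eq: final height}
\frac1{h(F)}>\frac{n+3}2\geq\max\Bigl\{3,\ g+\frac32\Bigr\}\geq\max\{3,\ 1+\sqrt g\}.
\end{equation}
By Lemma~\ref{lem: heights}(2), $F$ is defined at the generic point of $Y_1$, and it restricts to $F_1$.

Let $\sigma\in\Gal(\tX/X)$. The function $\sigma^*F-F$ has height less than $1$, and restricts to $\sigma^*F_1-F_1=0$. By Lemma~\ref{lem: heights}(2), it is zero. Thus $F\in k(V)$. By \eqref{eq: final height} and Proposition~\ref{prop: descent}, we have $F\in k(A)$. The bound $\deg F<N/3$ and the inequalities \eqref{eq: ext} now follow from \eqref{eq: total loss}, \eqref{eq: final height} and Lemma~\ref{lem: heights}(1).

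The difference of two extensions of degree less than $N/3$ has degree less than $N$ and restricts to zero. It vanishes by Lemma~\ref{lem: heights}(3).
\end{proof}

\begin{rmk}\label{rmk: linear}
Let $W\subset k(X)$ be a vector subspace whose elements all have degree at most $N/(4g+2s)$. Extending constants by constants, the theorem defines a map $W\to k(A)$. This map is linear. Indeed, if $F$, $F'$, $F''$ extend $f$, $f'$, $f+f'$, then $F+F'-F''$ has degree less than $N$ and restricts to zero. So whole linear series extend to $A$.
\end{rmk}

\begin{cor}\label{cor: gon}
In Set-up~\ref{setup: cover}, we have
\[
0\leq\frac N{\gon(X)}-\frac N{\mu(A)}<4g+2s.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem: heights}(1), a nonconstant function on $A$ has positive degree. Restricting it to a general translate gives $\gon(X)\leq\mu(A)$. The second inequality is clear if $N/\gon(X)<4g+2s$. Otherwise, apply Theorem~\ref{thm: ext} to a function of degree $\gon(X)$.
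\end{proof}

\section{The case of \'etale covers}\label{sec: etale}

\begin{setup}\label{setup: etale}
We keep Set-up~\ref{setup: cover} and assume that $S=\emptyset$. Then $g\geq2$, the variety $A$ is abelian, and $X\subset A$. Let $G=\ker\phi$ and $\Theta=\phi^*\theta$. We have
\[
\Theta^g=N\,g!,\qquad X\equiv\frac{\Theta^{g-1}}{(g-1)!}.
\]
A general translate of $X$ avoids any given subset of codimension two. Hence $\deg F=(F)_\infty\cdot X$ for $F\in k(A)$, and
\begin{equation}\label{eq: mu etale}
\mu(A)=\min\{H\cdot X\mid H\in\Pic(A),\ h^0(A,H)\geq2\}.
\end{equation}
\end{setup}

\subsection{The optimal exponent}
Let $D$ be a nonzero effective divisor on $A$, and let $K$ be the largest abelian subvariety whose translations preserve $D$. Then $D$ is the pull-back of an ample divisor $D_0$ on $A/K$, and $H^0(A,D)=H^0(A/K,D_0)$; see \cite[\S 6]{Mum70}.

\begin{lem}\label{lem: volume}
With this notation, let $b=\dim A/K$. Then
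\[
\frac{D\cdot X}N\geq b\left(\frac{h^0(A,D)}N\right)^{1/b}.
\]
\end{lem}

\begin{proof}
The polynomial $(t\Theta+D)^g/g!$ has only real roots \cite[\S 16]{Mum70}. Its coefficients are nonnegative, and $D^{b+1}\equiv0$. So it has the form
\[
N\,t^{g-b}\prod_{i=1}^b(t+\lambda_i),\qquad\lambda_i\geq0.
\]
Comparing the coefficients of $t^{g-1}$ and of $t^{g-b}$, we find
\[
N\sum_i\lambda_i=D\cdot X,\qquad N\prod_i\lambda_i=\frac{D_0^b}{b!}\cdot\frac{(\Theta|_K)^{g-b}}{(g-b)!}\geq h^0(A,D).
\]
The lemma follows from the inequality of arithmetic and geometric means.
\end{proof}

The case $b=2$ of the first assertion below is the dichotomy given by the Castelnuovo--Severi method: a function of degree much smaller than $N^{1/2}$ comes from an elliptic curve.

\begin{cor}\label{cor: exponent}
In Set-up~\ref{setup: etale}, suppose that $N\geq2$. Let $a$ be the least dimension of a nonzero abelian subvariety of $J$.
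\begin{enumerate}[\rm (1)]
\item Let $b\geq1$, and let $f\in k(X)$ be nonconstant with
\[
\deg f\leq\frac N{4g+\frac1b(N/2)^{1/b}}.
\]
Then $f$ is the pull-back of a rational function on a quotient of $A$ of dimension less than $b$.
\item We have $\gon(X)>N\big/\bigl(4g+\frac1a(N/2)^{1/a}\bigr)$.
\item There are a constant $c$ and abelian \'etale covers of $C$ of arbitrarily large degree $N$ whose gonality is at most $cN^{1-1/a}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem~\ref{thm: ext}, $f$ extends to $F\in k(A)$ with
\[
\frac N{\deg F}>\frac1b\left(\frac N2\right)^{1/b}.
\]
Take $D=(F)_\infty$, and let $b'=\dim A/K$. Then $F$ comes from $A/K$, and Lemma~\ref{lem: volume} gives $N/\deg F\leq\frac1{b'}(N/2)^{1/b'}$. The right-hand side decreases with $b'$, so $b'<b$.

\medskip

(2) Take $b=a$ in (1). As $A$ is isogenous to $J$, its only quotient of dimension less than $a$ is a point.

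\medskip

(3) Let $q\colon J\to B$ be the quotient by an abelian subvariety of codimension $a$. Choose a line bundle $H_0$ on $B$ with $h^0(B,H_0)\geq2$. For $r$ prime to $p$, let $A$ be the fibre product of $q$ and $[r]\colon B\to B$. It is an abelian variety, and $\phi\colon A\to J$ is separable of degree $N=r^{2a}$. The pull-back $H$ of $H_0$ by the second projection satisfies $r^2H\equiv\phi^*q^*H_0$. Therefore
\[
\gon(X)\leq\mu(A)\leq H\cdot X=(q^*H_0\cdot C)\,N^{1-1/a}.\qedhere
\]
\end{proof}

For series of higher dimension we get the following sharpening of Clifford's inequality.

\begin{cor}
In Set-up~\ref{setup: etale}, suppose that $J$ is simple. Let $M$ be a line bundle on $X$ of degree $d\leq N/(4g)$ with $h^0(X,M)\geq2$. Then
\[
h^0(X,M)<N\left(\frac{4d}{gN}\right)^g.
\]
\end{cor}

\begin{proof}
Dividing by a nonzero section identifies $H^0(X,M)$ with a space of functions of degree at most $d$. By Remark~\ref{rmk: linear}, it extends to a subspace of $k(A)$ of the same dimension. The polar divisor $D$ of a general element of this subspace dominates the polar divisors of all its elements, so $h^0(A,D)\geq h^0(X,M)$. By \eqref{eq: ext}, we have $N/(D\cdot X)>N/d-3g\geq N/(4d)$. Now apply Lemma~\ref{lem: volume} with $b=g$.
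\end{proof}

\subsection{Jacobians of Picard number one}
Suppose that $\NS(J)=\ZZ\theta$. Then $\NS(A)$ is infinite cyclic. Let $H$ be its ample generator, and define the integer $m$ by $\Theta\equiv mH$. Then
\[
H\cdot X=\frac{gN}m,\qquad h^0(A,H)=\frac N{m^g}.
\]

\begin{cor}\label{cor: rank one}
With this notation, put $\kappa=1$ if $m^g<N$, and $\kappa=2$ if $m^g=N$. Then
\[
0\leq\frac N{\gon(X)}-\frac m{\kappa g}<4g.
\]
\end{cor}

\begin{proof}
By \eqref{eq: mu etale}, we have $\mu(A)=\kappa gN/m$. Apply Corollary~\ref{cor: gon}.
\end{proof}

\begin{ex}
For $r$ prime to $p$, let $X_r$ be the maximal abelian \'etale cover of $C$ of exponent $r$. Here $\phi=[r]$, $N=r^{2g}$ and $m=r^2$. Hence
\[
\gon(X_r)=2g\,r^{2g-2}+O(r^{2g-4}),
\]
with an implied constant depending only on $g$.
\end{ex}

\begin{thm}\label{thm: linear}
In Set-up~\ref{setup: etale}, suppose that $\NS(J)=\ZZ\theta$ and that $G$ can be generated by fewer than $g$ elements. Then $\gon(X)>N/(4g)$. If $p=0$, then also $\gon(X)\geq3N/16$.
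\end{thm}

\begin{proof}
We first show that $m=1$. Let $\lambda\colon J\to\widehat J$ be the principal polarization, and suppose that a prime $l$ divides $m$. Then $\widehat\phi\circ\lambda\circ\phi$ kills the group scheme $A[l]$. So there is an exact sequence of finite group schemes
\[
0\to G[l]\to A[l]\to(\ker\widehat\phi)[l].
\]
Since $\ker\widehat\phi$ is the Cartier dual of $G$, the last term has the same order as $G[l]$. This order is at most $l^{g-1}$, whereas $A[l]$ has order $l^{2g}$. This is a contradiction.

Thus every divisor on $A$ has degree divisible by $N$ on $X$. In particular, no nonconstant function on $A$ has degree less than $N/3$. By Theorem~\ref{thm: ext}, $\gon(X)>N/(4g)$.

Now let $p=0$. Here $Y_j=C^{(j)}\times_JA$ and $n=2g\geq4$. Since $Y_n$ is a projective bundle over $A$, its Picard group is generated by $\Pic(A)$ and the class of $Y_{n-1}$. By the Lefschetz theorem for Picard groups \cite[\S 3.1]{Laz04}, the restriction $\Pic(Y_n)\to\Pic(Y_3)$ is an isomorphism. Hence every function on $Y_3$ has integral height.

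Suppose that $f\in k(X)$ is nonconstant with $h(f)<3/16$. By Lemma~\ref{lem: one step}, it extends to $Y_2$ with a height $h_2<1/2$ such that $h_2(1-h_2)<3/16$. Thus $h_2<1/4$. A second application of the lemma gives a function on $Y_3$ whose height lies strictly between $0$ and $1/2$, which is impossible.
\end{proof}

\begin{cor}\label{cor: points}
Let $C$ be a curve of genus at least two over $\overline\QQ$ whose Jacobian has Picard number one. Let $X\to C$ be a cyclic \'etale cover of degree $N$. Then any model of $X$ over a number field has only finitely many closed points of degree less than $3N/32$.
\end{cor}

\begin{proof}
If there are infinitely many points of degree at most $d$, then $\gon(X)\leq2d$ by \cite{Fre94}.
\end{proof}

\begin{ex}\label{ex: tower}
Let $P\in\QQ[t]$ have degree $2g+1\geq5$ and Galois group the full symmetric group, and let $C$ be the complex curve $y^2=P(t)$. By Zarhin's theorem \cite{Zar00}, $\mathrm{End}(J)=\ZZ$. So every cyclic \'etale cover of $C$ of degree $N$ satisfies
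\[
\frac{3N}{16}\leq\gon(X)\leq2N.
\]
This applies to the tower obtained by reducing a surjection $\pi_1(C)\to\ZZ$ modulo the powers of a prime, along which the first eigenvalue is $O(N^{-2})$. It also shows that $3/16$ cannot be replaced in Theorem~\ref{thm: linear} by a constant tending to infinity with $g$.
\end{ex}

The next example shows that it is not enough to assume in Theorem~\ref{thm: linear} that $J$ is simple.

\begin{ex}
Let $k=\CC$, and write $J=\CC^g/\Lambda$ with Riemann form $E$. Suppose that the ring of integers $R$ of a totally real field of degree $g$ acts on $J$ by endomorphisms fixed by the Rosati involution. There are simple Jacobians of this kind already for $g=2$.

For infinitely many primes $l$ there is a totally positive $\varpi\in R$ of norm $l$. After multiplying it by the square of a unit, we may assume that all its conjugates are of order $l^{1/g}$. Choose $w\in\Lambda\setminus\varpi\Lambda$, and put $\Lambda'=\varpi\Lambda+\ZZ w$. This sublattice has index $l$, so $A=\CC^g/\Lambda'$ defines a cyclic \'etale cover $X\to C$ of degree $l$. The alternating form $E(\varpi^{-1}\,\cdot\,,\,\cdot\,)$ is integral on $\Lambda'$. It defines an ample line bundle $H$ on $A$ with $H\cdot X=l\,\mathrm{Tr}(\varpi^{-1})$. Therefore
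\[
\gon(X)\leq2H\cdot X=O(l^{1-1/g}).
\]
\end{ex}

\section{Abelian covers of the projective line}\label{sec: line}
We keep Set-up~\ref{setup: cover} and assume that $C=\PP^1$. Then $J_S$ and $A$ are tori of dimension $s-1$. Let $\rho\colon X\to\PP^1$ be the cover. The restriction of a character of $A$ to $X$ has divisor $\rho^*\alpha$, for a $\QQ$-divisor $\alpha=\sum_{t\in S}\alpha_t\,t$ of degree zero. This identifies the character group of $A$ with a lattice
\[
\Lambda_X\subset\Bigl\{\alpha\in\QQ^S\Bigm|\sum_t\alpha_t=0\Bigr\},
\]
which contains the integral vectors of sum zero with index $N$. We write $\chi^\alpha$ for the character corresponding to $\alpha$. Its degree is $\frac N2\sum_t|\alpha_t|$. Set
\[
\lambda(X)=\min\Bigl\{\sum_{t\in S}|\alpha_t|\Bigm|\alpha\in\Lambda_X\setminus\{0\}\Bigr\}.
\]

\begin{thm}\label{thm: line}
Let $X\to\PP^1$ be a tame abelian cover of degree $N$, unramified outside a set of $s\geq3$ points. Then $\mu(A)=N\lambda(X)/2$, and
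\[
0\leq\frac N{\gon(X)}-\frac2{\lambda(X)}<2s.
\]
\end{thm}

\begin{proof}
By Corollary~\ref{cor: gon}, it suffices to show that $\mu(A)$ is attained by a character. Write a nonconstant $F\in k(A)$ as $P/Q$, with $P$ and $Q$ coprime Laurent polynomials. Let $\Delta\subset\Lambda_X$ be the union of their supports. It has at least two elements.

For general $z\in A$, let $P_z$ and $Q_z$ be the restrictions to $X^\circ$ of the translates of $P$ and $Q$ by $z$. They have no common zero on $X^\circ$, since $\{P=Q=0\}$ has codimension at least two. At a point $c\in X\setminus X^\circ$, we have
\[
\min\{\ord_cP_z,\ord_cQ_z\}=\min_{\alpha\in\Delta}\ord_c\chi^\alpha.
\]
Indeed, for at least one of $P_z$ and $Q_z$, the coefficient of that order in the expansion at $c$ is a nonzero Laurent polynomial in $z$. Consequently,
\[
\deg F=-\sum_{c\in X\setminus X^\circ}\min_{\alpha\in\Delta}\ord_c\chi^\alpha.
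\]
The right-hand side does not increase when $\Delta$ is replaced by a subset $\{\alpha,\beta\}$ with two elements. For this subset it is the degree of $\chi^{\alpha-\beta}$.
\end{proof}

\begin{ex}
Let $N$ be prime to $p$, and let $X$ be the curve
\[
y^N=\prod_{i=1}^s(t-t_i)^{b_i},\qquad \sum_ib_i\in N\ZZ,\qquad\gcd(N,b_1,\dots,b_s)=1,
\]
with distinct $t_i\in k$. Then $\Lambda_X$ consists of the vectors of sum zero in $\ZZ^s+\ZZ\cdot\frac1N(b_1,\dots,b_s)$. By Minkowski's theorem, $\lambda(X)=O(N^{-1/(s-1)})$ for fixed $s$. Hence
\[
\gon(X)=\frac{N\lambda(X)}2\Bigl(1+O\bigl(N^{-1/(s-1)}\bigr)\Bigr),
\]
uniformly in the exponents $b_i$, the branch points $t_i$ and the characteristic.
\end{ex}

\begin{rmk}
The error term in Corollary~\ref{cor: gon} cannot be removed. The Fermat curve of degree $r\geq3$ prime to $p$ is an abelian cover of $\PP^1$ with $N=r^2$ and $s=3$. It has $\mu(A)=r$ and gonality $r-1$, so $N/\gon(X)-N/\mu(A)=r/(r-1)$.
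\end{rmk}

\begin{thebibliography}{ACGH85}

\bibitem[Abr96]{Abr96} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem[ACGH85]{ACGH85} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[CT13]{CT13} A.~Cadoret and A.~Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).

\bibitem[CC17]{CC17} W.~Castryck and F.~Cools, \emph{Linear pencils encoded in the Newton polygon}, Int. Math. Res. Not. (2017).

\bibitem[EHK12]{EHK12} J.~Ellenberg, C.~Hall and E.~Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. 161 (2012), 1233--1275.

\bibitem[Fre94]{Fre94} G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994), 79--83.

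\bibitem[GM71]{GM71} A.~Grothendieck and J.~Murre, \emph{The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208, Springer, 1971.

\bibitem[HLU20]{HLU20} J.~Hotchkiss, C.~C.~Lau and B.~Ullery, \emph{The gonality of complete intersection curves}, J. Algebra 560 (2020).

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Kaw16]{Kaw16} R.~Kawaguchi, \emph{The gonality and the Clifford index of curves on a toric surface}, J. Algebra 449 (2016).

\bibitem[Lan15]{Lan15} A.~Langer, \emph{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent. Math. 199 (2015), 889--920.

\bibitem[Laz97]{Laz97} R.~Lazarsfeld, \emph{Lectures on linear series}, in: Complex algebraic geometry (Park City, 1993), IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

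\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LY82]{LY82} P.~Li and S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem[Mil86]{Mil86} J.~S.~Milne, \emph{Jacobian varieties}, in: Arithmetic geometry, Springer, 1986, 167--212.

\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pao95]{Pao95} R.~Paoletti, \emph{Free pencils on divisors}, Math. Ann. 303 (1995).

\bibitem[Poo07]{Poo07} B.~Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. 14 (2007), 691--701.

\bibitem[Rei91]{Rei91} I.~Reider, \emph{Some applications of Bogomolov's theorem}, in: Problems in the theory of surfaces and their classification (Cortona, 1988), Sympos. Math. 32, Academic Press, 1991.

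\bibitem[Sch17]{Sch17} I.~Schwarz, \emph{Brill--Noether theory for cyclic covers}, J. Pure Appl. Algebra 221 (2017).

\bibitem[Ser87]{Ser87} F.~Serrano, \emph{Extension of morphisms defined on a divisor}, Math. Ann. 277 (1987), 395--413.

\bibitem[Ser88]{Ser88} J.-P.~Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. 117, Springer, 1988.

\bibitem[Tam04]{Tam04} A.~Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. 13 (2004), 675--724.

\bibitem[Zar00]{Zar00} Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. 7 (2000), 123--132.

\end{thebibliography}

\end{document}
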